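\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\AFL}{\mathcal{A}_\mathsf{FL}}
\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}

\title{A Simple Constant-Factor Approximation Algorithm\\for Parity-Constrained Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{parity-constrained facility location} problem, each facility specifies whether it must serve an odd or an even number of clients when it is open. Kim, Shin, and An showed that a $\rho$-approximation algorithm for the unconstrained metric problem yields a $(3\rho+2)$-approximation algorithm for this generalization. Their algorithm repairs the parities of an unconstrained solution along a sparsified $T$-join, whose cost is bounded by constructing a $T$-join dominator.

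We give a much shorter proof, with a ratio of $2\rho+3\le 3\rho+2$. It rests on the observation that any two facilities, whatever their requirements, can absorb two more clients between them. One minimum-cost matching therefore suffices to build a solution in which no parity ever needs repair. A greedy preprocessing step lowers the ratio to $\rho+3$.
\end{abstract}

\medskip
\noindent{\small\textbf{Keywords:} facility location, parity constraints, approximation algorithms, matchings}

\section{Introduction}

Parity constraints appear in several classical problems of combinatorial optimization, such as the postman problem~\cite{EJ73} and the minimum odd cut problem~\cite{PR82}. This paper concerns their effect on \emph{facility location}, where we open facilities in a metric space and assign clients to them, paying the opening costs and the assignment distances. Without parity constraints, constant approximation ratios are known through LP rounding~\cite{STA97}, the primal-dual method~\cite{JV01}, and local search~\cite{Arya04}. Li~\cite{Li13} obtained the ratio $1.488$, and a recent preprint~\cite{HMM26} attains the hardness threshold of about $1.463$~\cite{GK99}.

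Kim, Shin, and An~\cite{KSA} introduced the \emph{$O$-facility location problem}, in which an open facility must serve an odd number of clients if it lies in a given set $O$, and an even number if it does not. Their main theorem is that this problem has a constant-factor approximation algorithm for every $O$. Their ratio is $3\rho+2$, where $\rho$ is the ratio of an algorithm for the unconstrained problem. For $O=\emptyset$ they obtained $2\rho$, which Abbasi et al.~\cite{Abbasi26} have improved to $2.218$. For general $O$ we know of no other proof.

We prove the following form of their theorem.

\begin{theorem}\label{thm:main}
If unconstrained metric facility location has a $\rho$-approximation algorithm, then the $O$-facility location problem, with $O$ arbitrary, has a $(2\rho+3)$-approximation algorithm.
\end{theorem}

\noindent
As $\rho\ge1$, this ratio is at most $3\rho+2$. Appendix~\ref{app:better} lowers it to $\rho+3$. For $\rho=1.488$, the two ratios are $5.976$ and $4.488$, compared with $6.464$ in~\cite{KSA}.

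The algorithm of~\cite{KSA} repairs an unconstrained solution by reassigning clients, opening facilities, and closing facilities, as prescribed by a $T$-join. These operations can interfere: a facility may be asked for a client it does not have, or may receive the clients of a closed facility and then be closed itself. The $T$-join is therefore sparsified by three rules and applied in three stages. Bounding its cost takes a three-part $T$-join dominator, a parity count over connected components, and the polyhedral theorem of Edmonds and Johnson~\cite{EJ73}.

Our proof needs none of these steps. An even cluster consists of pairs of clients, and an odd cluster consists of pairs and one single client. We choose the singles and the pairs by a matching, place the singles first, and then insert the pairs one at a time. The only obstacle is a pair whose intended facility is odd-constrained and still empty, and \emph{any} second facility removes this obstacle. If the second facility is even-constrained or already has a client, it takes the pair. If not, both facilities are odd-constrained and empty, and they take one client each. To leave an odd-constrained facility without a single, we thus only have to pay for giving its clients a second facility. This price does not depend on what happens to the other facilities, so it can be built into the matching weights. Neither its definition nor its bound involves parity.

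Several ingredients come from earlier work. Starting from an unconstrained solution is the approach of~\cite{KSA}, and our prices play a role similar to that of their closing costs. They also pair the clients by a matching when $O=\emptyset$, and Lemma~\ref{lem:pairing} extends their bound on that matching. For the same case, Abbasi et al.~\cite{Abbasi26} choose the facilities before the matching, as we do. Our bound on the prices (Lemma~\ref{lem:prices}) is the rerouting argument from the analysis of local search~\cite{Arya04}, in the form given by Gupta and Tangwongsan~\cite{GT08}. Apart from the unconstrained algorithm, the only result we use without proof is Edmonds' weighted matching algorithm~\cite{Edmonds65}.

Section~\ref{sec:even} illustrates the method for $O=\emptyset$. Section~\ref{sec:general}, which does not depend on it, proves Theorem~\ref{thm:main}.

\paragraph{Future directions.}
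We do not know whether parity constraints make facility location any harder to approximate. It would also be interesting to prescribe the cluster sizes modulo an integer larger than two, where the natural groups of clients are no longer the edges of a matching.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
An instance consists of disjoint finite sets $F$ of \emph{facilities} and $D$ of \emph{clients}, opening costs $f:F\to\mathbb{Q}_{\ge0}$, a rational metric $c$ on $F\cup D$ in which distinct points may be at distance zero, and a set $O\subseteq F$. Facilities in $O$ are \emph{odd-constrained} and the others are \emph{even-constrained}. A solution is a set $S\subseteq F$ of open facilities with an assignment $\sigma:D\to S$, and it costs $\sum_{i\in S}f(i)+\sum_{j\in D}c(\sigma(j),j)$. It is \emph{feasible} if $|\sigma^{-1}(i)|$ is odd for each $i\in S\cap O$ and even for each $i\in S\setminus O$. We seek a cheapest feasible solution. We assume $D\neq\emptyset$ and $|F|\ge2$, since otherwise there is at most one assignment to examine.

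\paragraph{Unconstrained facilities.}
As noted in~\cite{KSA}, facilities without a parity requirement add no generality.

\begin{observation}\label{obs:free}
Any approximation ratio for the $O$-facility location problem carries over to instances in which some facilities have no parity requirement.
\end{observation}

\paragraph{Notation.}
For a function $g$ on facilities or on edges, $g(X)$ is the sum of $g$ over the set $X$. For an assignment $\sigma$, let $c(\sigma):=\sum_{j\in D}c(\sigma(j),j)$. Fix an optimal feasible solution $(S^*,\sigma^*)$, of cost $\OPT$.

Let $\AFL$ be a $\rho$-approximation algorithm for the unconstrained problem. From now on, $(S,\sigma)$ denotes the \emph{initial solution}, obtained by running $\AFL$ with the parity requirements ignored. Ignoring them cannot raise the optimum, so
\begin{equation}\label{e:initial}
f(S)+c(\sigma)\le\rho\cdot\OPT .
\end{equation}
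(If $\AFL$ is randomized, then \eqref{e:initial} and our approximation ratios hold in expectation.) For $j\in D$ and $i\in F$, we write
\[
a_j:=c(\sigma(j),j),\qquad o_j:=c(\sigma^*(j),j),\qquad D_i:=\{j\in D\mid\sigma(j)=i\}.
\]
For $U\subseteq F$, let $c_2(j,U)$ be the least $r$ such that two distinct facilities of $U$ lie within distance $r$ of $j$. It is $+\infty$ if $|U|<2$.

\paragraph{Matchings.}
We use weighted matching in the following standard form.

\begin{lemma}[\cite{Edmonds65}]\label{lem:edmonds}
Given a graph with rational edge weights of arbitrary sign and a set $U$ of vertices, one can in polynomial time find a minimum-weight matching among those that cover $U$, or report that no matching covers $U$.
\end{lemma}

\noindent
The routine reductions behind Observation~\ref{obs:free} and Lemma~\ref{lem:edmonds} are given in Section~\ref{sec:deferred}.

\section{The All-Even Case}\label{sec:even}

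Suppose $O=\emptyset$, and let $M$ be a minimum-cost perfect matching on $D$. For each $(j,j')\in M$, named so that $a_j\le a_{j'}$, assign both clients to $\sigma(j)$. The result is feasible, and the pair pays at most $2a_j+c(j,j')\le a_j+a_{j'}+c(j,j')$. The total cost is thus at most $f(S)+c(\sigma)+c(M)$. Pairing the clients within each optimal cluster shows that $c(M)\le c(\sigma^*)$, so the ratio is $\rho+1$.

\section{General Case}\label{sec:general}

\subsection{Our algorithm}

\paragraph{Outline.}
After computing $(S,\sigma)$, the algorithm gives each odd-constrained facility a price. It then matches every client to another client or to an odd-constrained facility, paying the prices of the facilities left unmatched. Finally, it assigns the clients one matching edge at a time.

\paragraph{Prices.}
The \emph{price} of $i\in O$ measures the cost of giving the clients in $D_i$ two facilities each, when one extra facility may be bought:
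\begin{equation}\label{e:price}
p(i):=\min_{K\subseteq F,\ |K|\le1}\Big[f(K)+\sum_{j\in D_i}\big(c_2(j,S\cup K)-a_j\big)\Big].
\end{equation}
The minimum is finite because $S\ne\emptyset$ and $|F|\ge2$. Let $K_i$ attain it.

\paragraph{Matching.}
Let $G$ be the graph on $D\cup O$ in which every client is adjacent to every other vertex, and which has no further edges. For a matching $M$ in $G$, let $X(M)$ be the set of facilities in $O$ that $M$ leaves unmatched, and define
\[
\gamma(M):=c(M)+f(O\setminus X(M))+p(X(M)).
\]
Among the matchings that cover $D$, compute one that minimizes $\gamma$. Lemma~\ref{lem:edmonds} applies: if an edge between clients $j,j'$ has weight $c(j,j')$ and an edge between $i\in O$ and $j\in D$ has weight $c(i,j)+f(i)-p(i)$, then $\gamma(M)$ is the weight of $M$ plus the constant $p(O)$. From now on, $M$ is the computed matching and $X:=X(M)$.

\paragraph{Assignment.}
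Give each client $j$ the list
\[
L_j:=\begin{cases}
\{\sigma(j)\},&\text{if }\sigma(j)\notin X,\\
\text{the two facilities of $S\cup K_{\sigma(j)}$ nearest to $j$},&\text{if }\sigma(j)\in X,
\end{cases}
\]
with ties broken arbitrarily, and let $r_j:=\max_{i\in L_j}c(i,j)$. Start with no client assigned.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item For each $(i,j)\in M$ with $i\in O$, assign $j$ to $i$.
\item Take the remaining edges $(j,j')\in M$ in any order, each named so that $r_j\le r_{j'}$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If some facility in $L_j$ is even-constrained or already has a client, assign both $j$ and $j'$ to it.
\item Otherwise, assign $j$ to one facility of $L_j$ and $j'$ to the other.
\end{enumerate}
\end{enumerate}
Open exactly the facilities that have received a client.

\subsection{Analysis of the assignment}

\begin{lemma}\label{lem:assign}
The assignment is well-defined and feasible. Its total cost, including the opening costs, is at most $f(S)+c(\sigma)+\gamma(M)$.
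\end{lemma}
\begin{proof}
If $\sigma(j)\notin X$, then $\sigma(j)$ is even-constrained or received a client in Step~1, so rule~(a) applies. Hence rule~(b) is used only when $L_j$ consists of two facilities, both odd-constrained and empty. It follows that an even-constrained facility receives clients only in pairs. An odd-constrained facility, if used at all, receives one client first and only pairs afterwards. The solution is therefore feasible.

A client $j$ assigned to $i$ in Step~1 pays $c(i,j)\le r_j+c(i,j)$. In Step~2, both clients go to facilities within distance $r_j$ of $j$, so together they pay at most $2r_j+c(j,j')\le r_j+r_{j'}+c(j,j')$. Every open facility lies in $S$, in $O\setminus X$, or in $K_i$ for some $i\in X$. The total cost is thus at most
\[
f(S)+c(M)+f(O\setminus X)+\Big[\sum_{i\in X}f(K_i)+\sum_{j\in D}r_j\Big].
\]
We have $r_j=c_2(j,S\cup K_i)$ if $j\in D_i$ with $i\in X$, and $r_j=a_j$ for all other clients. By~\eqref{e:price}, the bracket equals $p(X)+c(\sigma)$.
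\end{proof}

\subsection{Bounding $\gamma(M)$}

We compare $M$ with a matching read off from the optimal solution.

\begin{lemma}\label{lem:pairing}
Some matching $M^*$ in $G$ covers $D$ and satisfies $X(M^*)=O\setminus S^*$ and $c(M^*)\le c(\sigma^*)$.
\end{lemma}
\begin{proof}
Match each $i\in S^*\cap O$ to one of its clients under $\sigma^*$. Every facility of $S^*$ now has an even number of unmatched clients; pair them up arbitrarily. An edge $(i,j)$ of the first kind costs $o_j$, and an edge $(j,j')$ of the second kind costs at most $o_j+o_{j'}$.
\end{proof}

It remains to bound the prices that $M^*$ pays.

\begin{lemma}\label{lem:prices}
We have $p(O\setminus S^*)\le f(S^*)+c(\sigma)+2c(\sigma^*)$.
\end{lemma}
\begin{proof}
For each $k\in S^*$, fix a facility $\eta(k)\in S$ nearest to $k$, and let $N_i:=\{k\in S^*\mid\eta(k)=i\}$. Consider $i\in O\setminus S^*$. If $N_i=\emptyset$, let $K:=\emptyset$. Otherwise let $K:=\{h\}$, where $h$ is a facility of $N_i$ nearest to $i$.

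Let $j\in D_i$ and $k:=\sigma^*(j)$, so that $c(i,k)\le a_j+o_j$. The facility $i\in S$ is at distance $a_j$ from $j$, and we find a second facility in $S\cup K$ as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $k\in N_i$, take $h$. It differs from $i$ because $h\in S^*$, and
\begin{equation}\label{e:in}
c(j,h)\le a_j+c(i,h)\le a_j+c(i,k)\le 2a_j+o_j .
\end{equation}
\item If $k\notin N_i$, take $\eta(k)$. It differs from $i$ by the definition of $N_i$, and
\begin{equation}\label{e:out}
c(j,\eta(k))\le o_j+c(k,\eta(k))\le o_j+c(k,i)\le a_j+2o_j .
\end{equation}
\end{itemize}
In both cases $c_2(j,S\cup K)-a_j\le a_j+2o_j$. Using this $K$ in \eqref{e:price} gives
\[
p(i)\le f(N_i)+\sum_{j\in D_i}(a_j+2o_j).
\]
The sets $N_i\subseteq S^*$ are pairwise disjoint, and so are the sets $D_i$. Summing over $i\in O\setminus S^*$ proves the lemma.
\end{proof}

The main theorem follows by adding up the three bounds.

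\begin{mainagain}[restated]
The algorithm runs in polynomial time and returns a feasible solution of cost at most $(2\rho+3)\cdot\OPT$ whenever a feasible solution exists.
\end{mainagain}
\begin{proof}
Each price is a minimum over $|F|+1$ sets, so the running time is polynomial by Lemma~\ref{lem:edmonds}. By Lemma~\ref{lem:pairing}, a matching that covers $D$ exists if the instance is feasible. The choice of $M$ and Lemmas~\ref{lem:pairing} and~\ref{lem:prices} give
\[
\gamma(M)\le\gamma(M^*)\le c(\sigma^*)+f(S^*)+p(O\setminus S^*)\le c(\sigma)+2f(S^*)+3c(\sigma^*).
\]
By Lemma~\ref{lem:assign} and \eqref{e:initial}, the output is feasible and costs at most
\[
f(S)+2c(\sigma)+2f(S^*)+3c(\sigma^*)\le(2\rho+3)\cdot\OPT.\qedhere
\]
\end{proof}

\subsection{Deferred proofs}\label{sec:deferred}

\begin{proof}[Proof of Observation~\ref{obs:free}]
Replace each facility that has no requirement by two copies with its location and opening cost, one odd-constrained and one even-constrained. A solution of the original instance gives one of the new instance at the same cost, by using the copy of the appropriate parity. Conversely, merging the copies gives a solution of the original instance at no greater cost.
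\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edmonds}]
Edmonds' algorithm~\cite{Edmonds65} finds a maximum-weight matching in polynomial time. Given weights $w$, run it with the weights $W\cdot|e\cap U|-w(e)$, where $W:=1+\sum_e|w(e)|$. The resulting matching covers as many vertices of $U$ as possible and, subject to this, minimizes $w$.
\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{Abbasi26}
F.~Abbasi, M.~B\"ohm, J.~Byrka, M.~Mohammadi, and Y.~Shin.
Servicing matched client pairs with facilities.
arXiv:2602.19680, 2026.

\bibitem{Arya04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM J. Comput.}, 33(3):544--562, 2004.

\bibitem{Edmonds65}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

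\bibitem{EJ73}
J.~Edmonds and E.~L. Johnson.
Matching, Euler tours and the Chinese postman.
\emph{Math. Program.}, 5:88--124, 1973.

\bibitem{GK99}
S.~Guha and S.~Khuller.
Greedy strikes back: Improved facility location algorithms.
\emph{J. Algorithms}, 31(1):228--248, 1999.

\bibitem{GT08}
A.~Gupta and K.~Tangwongsan.
Simpler analyses of local search algorithms for facility location.
arXiv:0809.2554, 2008.

\bibitem{HMM26}
M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni.
Metric facility location at the approximation threshold.
arXiv:2611.35229, 2026.

\bibitem{JV01}
K.~Jain and V.~V. Vazirani.
Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation.
\emph{J. ACM}, 48(2):274--296, 2001.

\bibitem{KSA}
K.~Kim, Y.~Shin, and H.-C. An.
Constant-factor approximation algorithms for parity-constrained facility location problems.
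arXiv:1907.03129, 2019.
Later versions appeared in ISAAC 2020 and in \emph{Algorithmica}, 2023; our comparisons refer to the arXiv version.

\bibitem{Li13}
S.~Li.
A $1.488$ approximation algorithm for the uncapacitated facility location problem.
\emph{Inform. and Comput.}, 222:45--58, 2013.

\bibitem{PR82}
M.~W. Padberg and M.~R. Rao.
Odd minimum cut-sets and $b$-matchings.
\emph{Math. Oper. Res.}, 7(1):67--80, 1982.

\bibitem{STA97}
D.~B. Shmoys, \'E.~Tardos, and K.~Aardal.
Approximation algorithms for facility location problems.
In \emph{Proc. 29th STOC}, pages 265--274, 1997.

\end{thebibliography}

\appendix

\section{Improving the Ratio}\label{app:better}

This appendix is not needed for Theorem~\ref{thm:main}. It applies greedy augmentation~\cite{GK99} to the initial solution and uses the resulting inequality as in the analysis of local search~\cite{Arya04,GT08}.

\begin{theorem}
Under the hypothesis of Theorem~\ref{thm:main}, the $O$-facility location problem has a $(\rho+3)$-approximation algorithm.
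\end{theorem}
\begin{proof}
Before computing the prices, modify $(S,\sigma)$ as follows. Keep every client assigned to a nearest facility of $S$, and add one facility to $S$ as long as some addition lowers $f(S)+c(\sigma)$. This takes at most $|F|$ additions and preserves~\eqref{e:initial}. With $a_j$ and $D_i$ referring to the modified solution, we have
\begin{equation}\label{e:add}
\sum_{j\in B}\big(a_j-c(k,j)\big)\le f(k)\qquad\text{for all }k\in F\text{ and }B\subseteq D.
\end{equation}
Indeed, no term is positive if $k\in S$, and a facility $k\notin S$ violating \eqref{e:add} would have been added.

Now take $i$, $K$, $h$, $j\in D_i$, and $k=\sigma^*(j)$ as in the proof of Lemma~\ref{lem:prices}. If $k\notin N_i$, then $c_2(j,S\cup K)-a_j\le2o_j$ by~\eqref{e:out}. The same bound holds if $k\in K$, since then $c(j,h)=o_j$. If $k\in N_i\setminus K$, then \eqref{e:in} gives
\[
c_2(j,S\cup K)-a_j\le a_j+o_j=2o_j+\big(a_j-c(k,j)\big).
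\]
Sum over $j\in D_i$, applying \eqref{e:add} to each $k\in N_i\setminus K$ with $B=\{j\in D_i\mid\sigma^*(j)=k\}$. This gives
\[
p(i)\le f(K)+f(N_i\setminus K)+2\sum_{j\in D_i}o_j=f(N_i)+2\sum_{j\in D_i}o_j .
\]
Hence $p(O\setminus S^*)\le f(S^*)+2c(\sigma^*)$. Using this in place of Lemma~\ref{lem:prices}, the output costs at most
\[
f(S)+c(\sigma)+2f(S^*)+3c(\sigma^*)\le(\rho+3)\cdot\OPT.\qedhere
\]
\end{proof}

\end{document}
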